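\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand\PP{{\mathbb P}}
\newcommand\TT{{\mathbb T}}
\newcommand\sA{{\cal A}}
\newcommand\sE{{\cal E}}
\newcommand\sG{{\cal G}}
\newcommand\sH{{\cal H}}
\newcommand\sJ{{\cal J}}
\newcommand\sN{{\cal N}}
\newcommand\sO{{\cal O}}
\newcommand\sQ{{\cal Q}}
\newcommand\sS{{\cal S}}
\newcommand\oX{{\overline X}}
\newcommand\Pic{{\rm Pic}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip10pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\newtheorem{pargrph}[theorem]{}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{example}{\begin{examp}\em}{\end{examp}}
\newenvironment{para}[1]{\begin{pargrph}{\bf #1.}\em\ }{\end{pargrph}}

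\begin{document}

\title{Projections from Subvarieties with Large Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, and $Y\subset X$ a connected submanifold of dimension $k$, $0<k<n$. Let $L$ be a very ample line bundle such that $L\otimes\sJ_Y$ is spanned. The sections of this sheaf define the projection from $Y$, a rational map $\psi$ from $X$ to $\PP^m$, where $m=h^0(L\otimes\sJ_Y)-1$. Suppose that its image has dimension $z<n$, and write $f=n-z$ for the dimension of a general fiber. We say that $\psi$ is {\em onto} if $z=m$.

After work of Sommese \cite{So} and Ilic \cite{Il} on projection from a line, this situation was studied by Beltrametti, Howard, Schneider and Sommese \cite{BHSS}. They proved that $z\ge n-k-1$, with equality exactly when $Y$ is a complete intersection of divisors in $|L|$. Their main estimate \cite[(4.10), (4.12)]{BHSS} says that in all other cases
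$$z\ge k,\qquad\mbox{and hence}\qquad z\ge n/2,$$
provided that $Y$ has the algebraic cohomology of $\PP^k$ up to degree $2(n-k)$. We know of no later improvement.

\medskip
\noindent{\bf Problem.} Decide when these bounds are attained, and find the bounds that hold when $\psi$ is not onto.
\medskip

In \S\ref{ChernSec} we prove the numerical result on spanned vector bundles that we need.

In \S\ref{GenSec} we treat a general $Y$, under a cohomological hypothesis weaker than that of \cite{BHSS}. Corollary (\ref{TwoThirds}) shows that if $\psi$ is not onto, then
$$z\ge\frac{2n-1}{3},\qquad\mbox{with equality only for } n=2,5,8.$$
Theorem (\ref{Equality}) shows that, complete intersections aside, $z=k$ is possible only if $Y$ is a divisor, or $n=2k$, or
$$(n,k)=(5,3),\ (7,5),\ (8,5),\ (9,5).$$
Theorem (\ref{Fano}) bounds the canonical class of the image. For instance, if $f\ge2$ and $\Pic\,Y\cong{\mathbb Z}$, the normalization of the image in the function field of $X$ is a factorial Fano variety of coindex at most $\max\{0,k+2-2f\}$.

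In \S\ref{ExSec} we show that every case in the two lists occurs, and that the bound on the coindex is sharp.

In \S\ref{LinSec} and \S\ref{ExtSec} we take $Y$ to be a linear $\PP^k$. If $\psi$ is not onto, Corollary (\ref{Optimal}) gives the optimal bound
$$z\ge n-1\qquad\mbox{whenever } n\ge 5k-7.$$
For all $n$ we show that $3f\le\max\{k+2,\,3k+3-n\}$ if $\psi$ is not onto. Thus for $n>2k$ we have $z\ge n-k+2(k-1)/3$. In comparison, \cite[(7.2)]{BHSS} obtains $z\ge n-k+k/3-1$ when $X$ is not a complete intersection, assuming Hartshorne's conjecture. Whether or not $\psi$ is onto, if $2k>n$ and $X\ne\PP^n$ we improve $z\ge k$ to
$$z\ge\max\{k,\ 4n/3-k-1\}.$$
Finally, Theorem (\ref{Extremal}) gives the equations of all $X$ with $k\ge2$ for which $\psi$ is not onto and $2f>k$.

The natural statement for a linear $Y$ is that $z\ge\min\{m,n-2\}$ always. It would be sharp for Grassmannians of lines. We prove it for $n\ge5k-13$ and for $k\le5$, but not in general. We also do not know whether the case $(n,k,z)=(7,5,5)$ occurs with $Y$ linear. Remark (\ref{Open}) relates both questions to vector bundles of small rank.

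Several of the ideas have a history. The Chern polynomial argument for $z\ge k$ is Tango's \cite{Ta1}, and he treated part of its boundary case in \cite{Ta2}. Related cyclotomic arguments appear in \cite{MOS}. We take total positivity from \cite{MMSW}, and its connection with consecutive roots of unity is due to Rietsch \cite{Ri}. One of our intermediate inequalities, $2f\le k+1$, is close to known results. For linear $Y$ it follows at once from Zak's theorem on tangencies \cite{Za}, and in general it is akin to Debarre's connectedness theorems \cite{De}.

\section{Background material}

\begin{para}{Notation}\label{Not}
We denote by $\PP(\sE)$ the space of one-dimensional quotients of a bundle $\sE$. Segre classes are defined by $\sum s_j(\sE)=c(\sE^*)^{-1}$, in rational cohomology. If $\Lambda$ is a projective linear space, $\widehat\Lambda$ is the underlying vector space. The join of two varieties is written $S(\,\cdot\,,\cdot\,)$.

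For a projective $k$-fold $M$, let $h^{2j}(M)_{\rm alg}$ be the dimension of the span in $H_{2j}(M,{\mathbb Q})$ of the $j$-dimensional subvarieties. Suppose that this number is $1$ for all $j\le s$, and let $h$ be an ample class. Then every algebraic class of codimension $j\le s$ is a multiple of $h^j$. This follows from the hard Lefschetz theorem if $2j\le k$, and from $k-j\le s$ otherwise.
\end{para}

\begin{lemma}\label{Spanned}
Let $\sG$ be a spanned bundle on a projective manifold $M$ with ample class $h$. Then $c_j(\sG)$ is represented by an effective cycle. If $c_j(\sG)h^{\dim M-j}=0$, then $c_i(\sG)=0$ for all $i\ge j$. The same holds for the Segre classes.
\end{lemma}
\proof We may assume $j\le{\rm rank}\,\sG$. The class $c_j(\sG)$ is represented by the locus where ${\rm rank}\,\sG-j+1$ general sections are dependent. If this locus is empty, $\sG$ is an extension of a bundle of rank $j-1$ by a trivial bundle. The Segre classes of $\sG$ are the Chern classes of the spanned bundle dual to the kernel of $H^0(\sG)\otimes\sO_M\to\sG$.\qed

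\begin{para}{The theorems of Barth and Zak}\label{BZ}
Let $X\subset\PP^N$ be a smooth nondegenerate connected $n$-fold.
\begin{enumerate}
\item The restriction $H^i(\PP^N,{\mathbb Q})\to H^i(X,{\mathbb Q})$ is bijective for $i\le2n-N$ \cite{Ba}.
\item Suppose that a linear space $\Pi\ne\PP^N$ contains the tangent space of $X$ at every point of an irreducible subvariety $G\subset X$. Then $\dim G\le\dim\Pi-n$ and $\dim S(G,X)=n+\dim G+1$ \cite[Chapter I, \S1]{Za}.
\end{enumerate}
\end{para}

\begin{para}{The second fundamental form}\label{SFF}
Let $W\subset\PP^m$ be irreducible and not linear, and let $p\in W$ be general. The second fundamental form is a nonzero vector space $II$ of quadratic forms on $T=T_pW$, each cut out by a hyperplane tangent at $p$. We use the following standard facts \cite[\S\S2, 3]{GH}.
\begin{enumerate}
\item Every form in $II$ vanishes on $T_p\Lambda$, for every linear space $\Lambda$ with $p\in\Lambda\subset W$.
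\item The common kernel of the forms in $II$ has the same dimension as a general fiber of the Gauss map.
\item The contact locus of a general hyperplane tangent at $p$ is a linear space $\Gamma$, and $T_p\Gamma$ is the kernel of the corresponding form.
\end{enumerate}
\end{para}

\begin{para}{Total positivity}\label{TP}
Let $M$ be a projective manifold of dimension $D$. The mixed Hodge--Riemann relations \cite{DN} say the following. If $\omega_0,\dots,\omega_{D-2j}$ are ample classes and $x\ne0$ is a real $(j,j)$-class with $x\,\omega_0\cdots\omega_{D-2j}=0$, then $(-1)^jx^2\omega_1\cdots\omega_{D-2j}>0$.

Let $h,\xi$ be classes such that $ah+b\xi$ is ample for all $a,b>0$. Suppose that the subalgebra of $H^*(M,{\mathbb R})$ that they generate satisfies Poincar\'e duality. It then inherits these relations. By the second theorem in the introduction of \cite{MMSW}, for each $i\le D/2$ all minors of the Toeplitz matrix
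$$(u_{i+b-a})_{0\le a\le i,\ 0\le b\le D-i},\qquad u_l=\xi^lh^{D-l},$$
are nonnegative.
\end{para}

\begin{lemma}\label{Chain}
Let $C\subset\PP^k\times\PP^k$ be an irreducible subvariety of dimension $k+\mu$ that maps onto both factors. For a nonempty closed set $S\subset\PP^k$, the set $C(S)=p_2(C\cap p_1^{-1}S)$ has dimension at least $\min\{k,\dim S+\mu\}$.
\end{lemma}
\proof Let $h_1,h_2$ be the two hyperplane classes. The degrees $C\cdot h_1^jh_2^{k+\mu-j}$ are positive for $j=\mu$ and $j=k$. By the Khovanskii--Teissier inequalities \cite[\S1.6]{La} they are positive for all $\mu\le j\le k$. Put $s=\dim S$ and $t=\min\{k,s+\mu\}$. Taking $j=k+\mu-t\ge k-s$, we get $[C]\,h_1^{k-s}h_2^t\ne0$. Hence $C$ meets $S\times\Pi$ for every linear space $\Pi$ of codimension $t$.\qed

\section{Chern polynomials of spanned bundles}\label{ChernSec}

\begin{prop}\label{Roots}
Let $Y$ be a projective $k$-fold with ample class $h$. Let $\sE$ be a spanned bundle of rank $w$ on $Y$ such that each $c_j(\sE)$ is a multiple of $h^j$. Let $r$ be the largest index with $s_r(\sE)\ne0$, and assume $r\ge1$. Then $w+r\ge k+1$. If $w+r=k+1$ and $w,r\ge2$, then $k=3$ or $k=5$.
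\end{prop}
\proof Write $c_j(\sE)=e_jh^j$ and $s_j(\sE)=v_jh^j$ for $0\le j\le k$, and let $e(t)=\sum e_jt^j$ and $v(t)=\sum v_jt^j$. These polynomials have nonnegative rational coefficients, and
\begin{equation}\label{Whitney}
e(-t)v(t)\equiv1\pmod{t^{k+1}}.
\end{equation}
The left side is not constant and has degree at most $w+r$. Hence $w+r\ge k+1$.

Suppose that $w+r=k+1=:\nu$ and $w,r\ge2$. Then $e(-t)v(t)=1+(-1)^w\rho^\nu t^\nu$ with $\rho>0$. Write $e(t)=\prod_{i=1}^w(1+\alpha_it)$. The $\alpha_i$ are distinct vertices of the regular polygon
\begin{equation}\label{Polygon}
x^\nu=(-1)^{w-1}\rho^\nu,
\end{equation}
and for $j\le k$ the number $v_j$ is their $j$-th complete symmetric function. We claim that they are consecutive vertices.

Let $\xi$ be the tautological class on $\PP(\sE)$, which has dimension $D=k+w-1$. The hypothesis on the Chern classes shows that the algebra generated by $h$ and $\xi$ has basis $h^i\xi^j$, $0\le i\le k$, $0\le j<w$. The intersection pairing is triangular in this basis, so Poincar\'e duality holds. Moreover $\xi^lh^{D-l}=v_{l-w+1}\,(h^k)_Y$, where $v_j=0$ for $j<0$. By (\ref{TP}), the matrix $(v_{b-a})$, $0\le a<w$, $0\le b\le k$, has nonnegative minors. By the Jacobi--Trudi formula, its maximal minors are the Schur functions $s_\lambda(\alpha)$, where $\lambda$ has at most $w$ parts, each at most $r$.

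Put $\gamma_j=\rho^{-1}\exp(\pi\sqrt{-1}\,(r+1-2j)/\nu)$ for $1\le j\le r$. If $\mu$ is the conjugate of such a partition $\lambda$, Weyl's formula gives
$$s_\mu(\gamma)=\rho^{-|\mu|}\prod_{1\le i<j\le r}\frac{\sin(\pi(\mu_i-\mu_j+j-i)/\nu)}{\sin(\pi(j-i)/\nu)}>0,$$
because $\mu_i-\mu_j+j-i\le w+r-1<\nu$. The dual Cauchy identity now yields
$$\prod_{i,j}(1+\alpha_i\gamma_j)=\sum_\lambda s_\lambda(\alpha)s_\mu(\gamma)\ge1.$$
So no $\alpha_i$ is one of the $r$ consecutive vertices $-1/\gamma_j$ of (\ref{Polygon}). This proves the claim.

Let $\zeta=\exp(2\pi\sqrt{-1}/\nu)$. For $0<a<\nu$, the number of pairs $(i,j)$ with $\alpha_i/\alpha_j=\zeta^a$ is $\max\{w-a,0\}+\max\{w+a-\nu,0\}$. Since $2\le w\le\nu-2$, this equals $w-1$ exactly for $a=1$ and $a=\nu-1$. The Galois group of ${\mathbb Q}$ permutes the $\alpha_i$, so the only conjugates of $\zeta$ are $\zeta^{\pm1}$. As $\nu\ge4$, it follows that $\nu=4$ or $6$.\qed

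\section{General bounds and the structure of the image}\label{GenSec}

\begin{para}{Set-up}\label{SetUp}
Let $X,Y,L,m,z,f$ be as in the introduction, with $f\ge1$. Put
$$w=n-k,\qquad d=f-1,\qquad r=z+1-w=k-d.$$
Let $\oX$ be the blowing up of $X$ along $Y$. The projection becomes a morphism $\psi:\oX\to\PP^m$. Let $W$ be its image, and let $\oX\stackrel{\phi}{\to}Z\to W$ be its Stein factorization. Let $\sH$ be the pullback of $\sO(1)$ to $Z$.

The exceptional divisor is $E=\PP(\sE)\subset Y\times\PP^m$, where $\sE=N^*_{Y/X}\otimes L$ is spanned. Write $\pi:E\to Y$ for the projection, $\xi=\phi^*\sH|_E$ for the tautological class, and $h$ for the class of $L$ and its pullbacks. The fiber $\pi^{-1}(y)$ maps isomorphically onto a linear space $\Lambda_y\subset W$ of dimension $w-1$.

The divisor $E$ is ample on the fibers of $\phi$, so $\phi(E)=Z$ \cite[(4.4)]{BHSS}. For general $p\in Z$, the fiber $F_p=E\cap\phi^{-1}(p)$ is smooth of dimension $d$, and it is connected if $d\ge1$. The map $\pi$ embeds $F_p$ in $Y$, and we identify it with its image.

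Since $\pi_*\xi^{w-1+j}=s_j(\sE)$, the number $r$ is the largest index with $s_r(\sE)\ne0$. We have $r=0$ exactly when $Y$ is a complete intersection of divisors in $|L|$, and then $\psi$ is onto \cite[(4.6)]{BHSS}.

Our cohomological hypothesis is
\begin{equation}\tag{H}
h^{2j}(Y)_{\rm alg}=1\quad\mbox{for all } j\le\min\{w,r\}.
\end{equation}
(In \cite{BHSS} this is required for all $j\le w$.) Under (H), either all Chern classes or all Segre classes of $\sE$ are multiples of powers of $h$, by (\ref{Not}). Each family determines the other, so this is true of both. We keep the notation $e_j$, $v_j$ of \S\ref{ChernSec}. By Lemma (\ref{Spanned}), $v_j>0$ for $0\le j\le r$.
\end{para}

\begin{theorem}\label{Equality}
In the set-up {\rm(\ref{SetUp})}, assume {\rm(H)} and that $Y$ is not a complete intersection of divisors in $|L|$. Then $z\ge k$, that is, $f\le w$. If $z=k$, then $Y$ is a divisor, or $n=2k$, or $(n,k)$ is one of $(5,3)$, $(7,5)$, $(8,5)$, $(9,5)$.
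\end{theorem}
\proof Apply Proposition (\ref{Roots}), noting that $w+r=z+1$. When $z=k$, the condition $r=1$ means $n=2k$.\qed

\begin{theorem}\label{Fano}
Under the hypotheses of Theorem {\rm(\ref{Equality})}, assume that $f\ge2$.
\begin{enumerate}
\item We have $-K_Z\cdot\sH^{z-1}=\iota\,\sH^z$ for an integer $\iota\ge\min\{z+1,\ w+f-1\}$.
\item If $\Pic\,Y\cong{\mathbb Z}$, the class group of $Z$ is generated by $\sH$. Thus $Z$ is factorial and $-K_Z$ is linearly equivalent to $\iota\sH$.
\item If $2f>k+1$, then $\psi$ is onto and $Z\cong\PP^z$.
\item If $2f=k+1$ and $\psi$ is not onto, then $Z\cong W$ is a quadric hypersurface.
\end{enumerate}
\end{theorem}
\proof We have $w\ge f\ge2$. By (H), every divisor $D$ on $E$ is numerically equivalent to some $a\xi+bh$. Here $a$ is an integer, being the degree of $D$ on a line in a fiber of $\pi$. If $D$ misses the general $F_p$, then $b=0$, since $d\ge1$. If in addition $D$ is prime, then $a>0$ and $D\xi^{z-1}h^d>0$, so $\dim\phi(D)=z-1$. Hence the complement of $E^0=E\cap\phi^{-1}(Z_{\rm reg})$ in $E$ has codimension at least two.

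Any Weil divisor $\Delta$ on $Z$ therefore pulls back, through $E^0$, to a divisor on $E$ numerically equivalent to $a\xi$ for some $a\in{\mathbb Z}$. Intersecting with $\xi^{z-1}h^d$ gives $\Delta\cdot\sH^{z-1}=a\sH^z$. If $\Pic\,Y\cong{\mathbb Z}$, the equivalence on $E$ is linear. Since $\phi_*\sO_{E^0}=\sO_{Z_{\rm reg}}$, the divisor $\Delta$ is then linearly equivalent to $a\sH$. This proves 2), and it defines $\iota$.

Let $(y,p)$ be a general point of $E$, and $\ell$ a general line through it in $\pi^{-1}(y)$. Then $\ell\subset E^0$, and $\iota$ is the degree of $\phi^*T_Z|_\ell$. The spanned bundle $T_E|_\ell$ maps generically onto this bundle, so
$$\phi^*T_Z|_\ell\cong\bigoplus\sO(a_i),\qquad a_i\ge0.$$
Some $a_i$ is at least $2$, since $\phi$ embeds $\ell$.

Put $j=\min\{d,r\}$. As $y$ moves in $F_p$, the lines of $\pi^{-1}(y)$ through $(y,p)$ sweep out $\pi^{-1}(F_p)$. We have
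$$\xi^{w-1+j}h^{d-j}\cdot\pi^{-1}(F_p)=v_j\,(h^d\cdot F_p)>0.$$
So the images of these lines, which all pass through $p$, sweep out a variety of dimension at least $w-1+j$ in $Z$. By generic smoothness, its tangent space at a general point of $\phi(\ell)$ is spanned by values of sections of $\phi^*T_Z|_\ell$ that vanish at $p$. Hence at least $w-1+j$ of the $a_i$ are positive, and $\iota\ge w+j$. As $w+r=z+1$, this proves 1).

The intersection of $z-1$ general members of $|\sH|$ is a smooth connected curve in $Z_{\rm reg}$. Its genus $g$ satisfies
$$-2\le2g-2=(z-1-\iota)\sH^z.$$
If $2f>k+1$, then $d\ge r$ and $\iota\ge z+1$, so $\sH^z=1$. If $2f=k+1$, then $d=r-1$ and $\iota\ge z$, so $\sH^z\le2$. Now $W$ is nondegenerate and $\sH^z=\deg W\cdot\deg(Z\to W)$. Since linear spaces and irreducible quadrics are normal, 3) and 4) follow.\qed

\begin{corollary}\label{TwoThirds}
In the set-up {\rm(\ref{SetUp})}, assume {\rm(H)} and that $\psi$ is not onto. Then $2f\le k+1$ and
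$$z\ge\frac{2n-1}{3}.$$
Equality in the last bound holds only for $(n,k,z)=(2,1,1)$, $(5,3,3)$, $(8,5,5)$.
\end{corollary}
\proof We have $r\ge1$. The inequality $2f\le k+1$ is trivial if $f=1$, and otherwise it follows from (\ref{Fano}). Adding $f\le n-k$ gives $3f\le n+1$, which is the stated bound. Equality forces $w=r=f$ and $z=k=2f-1$. By (\ref{Roots}), $f=1$, $2$ or $3$.\qed

\section{Examples}\label{ExSec}

The number $z$ can be computed from any space of sections that spans $L\otimes\sJ_Y$. If the image under such a subsystem is not linear, then $\psi$ is not onto. For $z=k$ with $Y$ a divisor or with $n=2k$, see \cite[(5.2), (5.3)]{BHSS}.

\begin{example}\label{CI}
Let $1\le r\le k\le n/2$. The intersection of $r$ general quadrics of $\PP^{n+r}$ containing a given $Y=\PP^k$ is smooth. Indeed, a general map $\sO_Y(-1)^r\to\sO_Y^{w+r}$ is injective on all fibers, because $w\ge k$. The projection is onto, and $f=k+1-r$. So for $2k\le n$, every $z$ with $n-k\le z<n$ occurs.
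\end{example}

\begin{example}\label{Scroll}
As in \cite[(5.4)]{BHSS}, let $X=\PP(\sO(1)\oplus\sO(2)^w)$ over $\PP^k$, and let $Y$ be the section given by the quotient $\sO(1)$. Then $Y$ is linear and $W$ is $\PP^k\times\PP^{w-1}$ embedded by $\sO(2,1)$. Hence $\psi$ is not onto and $z=n-1$. This occurs for all $0<k<n$, in particular for $(n,k,z)=(2,1,1)$.
\end{example}

\begin{example}\label{Grass}
Let $X=G(2,k+2)$, $k\ge3$, and let $Y\cong\PP^k$ consist of the planes containing a fixed nonzero vector. Then $W=G(2,k+1)$, so $\psi$ is not onto and $z=n-2$. The index of $W$ is $k+1=w+f-1$. So the bound in Theorem (\ref{Fano}), 1) is attained.
\end{example}

\begin{example}\label{Pfaff}
Let $U={\mathbb C}^4$. Let $M$ be either $\wedge^2U$ or the hyperplane in it defined by a symplectic form. On the projective space of lines in ${\mathbb C}^4\oplus M$ use coordinates $(x,p)$. Let $G(x,p)$ be a $U$-valued form of degree $\delta\ge1$ with $G(x,0)\ne0$ for $x\ne0$. Define $X$ by the Pfaffian equations
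\begin{equation}\label{PfEq}
p\wedge p=0,\qquad G(x,p)\wedge p=0.
\end{equation}
It contains $Y=\{p=0\}\cong\PP^3$. Near $Y$ the second condition implies the first, and it amounts to three equations with independent differentials. Away from $Y$, for general $G$, the variety $X$ is the zero locus of a general section of a spanned rank two bundle on the smooth locus of the cone $p\wedge p=0$. So for general $G$ we get a smooth sixfold in $\PP^9$ or a smooth fivefold in $\PP^8$. The image $W$ is a smooth quadric and $f=2$. The fivefolds have $(n,k,z)=(5,3,3)$.
\end{example}

\begin{example}\label{Sporadic}
In the next three cases $Y$ is a fivefold with the rational cohomology of $\PP^5$, and $z=5$.

$n=7$. Let $V_7,V_{14}$ be the fundamental representations of $G_2$. Let $X$ be the closure of the orbit of the sum of two highest weight vectors in the projective space of $V_7\oplus V_{14}$. It is a smooth sevenfold \cite{Pa}. Its intersection with the projective space of $V_7$ is a quadric $Y=Q^5$. This holds as schemes, since the intersection is a component of the fixed scheme of the torus that scales $V_{14}$. The image is the five-dimensional adjoint variety of $G_2$.

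$n=8$. The spinor tenfold is defined in $\PP^{15}$ by $q(u)=q(v)=0$ and $uv=0$, where $u,v$ are complex octonions and $q$ is the norm. Projection from the quadric $\{v=0\}$ maps it onto the other quadric $Q^6$, and the spaces $\Lambda_y$ have dimension $3$. A smooth hyperplane section of $Q^6$ contains no $\PP^3$. Hence a general linear equation in $v$ defines a smooth ninefold. A general hyperplane section of this ninefold is an eightfold containing $Y=Q^5$, with image a quadric $Q^5$. Here $\psi$ is not onto.

$n=9$. The adjoint variety $Y$ of $G_2$ is the zero locus in $G(2,V_7)$ of a section of $\sQ^*(1)$, where $\sQ$ is the universal quotient bundle \cite{Mu}. So $V_7$ spans $\sJ_Y(1)$, and the conormal bundle twisted by $\sO(1)$ is $\sQ|_Y$. The planes parametrized by $Y$ are isotropic for the invariant quadratic form. Thus a general vector of $V_7$ vanishes nowhere as a section of $\sQ|_Y$, and it defines a smooth hyperplane section $X\supset Y$. Six sections span $L\otimes\sJ_Y$ on $X$, so $z\le5$. Equality holds by (\ref{Equality}).
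\end{example}

\section{The linear case}\label{LinSec}

From now on, in the set-up (\ref{SetUp}), $X$ is embedded in $\PP^N$ by $|L|$, $X\ne\PP^N$, and $Y$ is a linear $\PP^k$. Then (H) holds, $r\ge1$ by \cite[(4.7)]{BHSS}, and $m=N-k-1$. The bundle $\sN=N_{X/\PP^N}(-1)$ is spanned, of rank $c=N-n$. We have $c\ge r$, with equality exactly when $\psi$ is onto. The exact sequence
$$0\to\sE^*\to\sO_Y^{m+1}\to\sN_Y\to0$$
shows that $c(\sN_Y)=v(h)$. The self-intersection formula reads
\begin{equation}\label{Self}
\sum_{j=0}^c c_j(\sN)h^{c-j}=(\deg X)\,h^c.
\end{equation}

\begin{lemma}\label{NotScalar}
If $2k>n$ and $c\le k$, then some $c_j(\sN)$ is not a multiple of $h^j$.
\end{lemma}
\proof Otherwise restriction to $Y$ shows that $c(\sN)=v(h)$ on $X$, so $\sum s_j(\sN)=1/v(-h)$. By (\ref{Whitney}), $s_j(\sN)=e_jh^j$ for $j\le k$. Since $w<k$, this gives $s_{w+1}(\sN)=0$, and all higher Segre classes vanish by (\ref{Spanned}). Therefore $e(-t)v(t)\equiv1\pmod{t^{n+1}}$. But the left side is not constant and has degree at most $w+r\le n$.\qed

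\begin{theorem}\label{Onto}
If $\psi$ is onto and $2k>n$, then $3f\le3k-n$.
\end{theorem}
\proof Here $c=r\le k$. Suppose that $n\ge3r-2$. By Barth's theorem, $c_j(\sN)$ is a multiple of $h^j$ for $j<r$. By (\ref{Self}) the same is true for $j=r$. This contradicts (\ref{NotScalar}). Hence $n\le3r-3=3k-3f$.\qed

For the rest of this section $\psi$ is not onto and $f\ge2$. Then $r\ge f$ by (\ref{TwoThirds}). For general $p\in Z$, we identify a neighborhood of $p$ with its image in $W$. Let $T=T_pW$, and let $\TT_p\subset\PP^m$ be the embedded tangent space. For $y\in F_p$ we have $\Lambda_y\subset\TT_p$. The subspace $A_y=T_p\Lambda_y$ has codimension $r$ in $T$, and it is isotropic for every form in $II$.

\begin{theorem}\label{Five}
If $\psi$ is not onto and $f\ge2$, then $6f\le5k+4-n$.
\end{theorem}
\proof Let $\Gamma$ be the contact locus of a general hyperplane tangent to $W$ at $p$. Let $p'\in Z$ be a second general point. We bound $\theta=\dim(\widehat\Gamma\cap\widehat\TT_{p'})$ from both sides.

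The cone over our hyperplane with vertex $Y$ is a hyperplane of $\PP^N$. It is tangent to $X$ along an irreducible variety $G\not\subset Y$ of dimension $f+\dim\Gamma$ that projects onto $\Gamma$. The join $S(G,X)$ lies in the cone with vertex $Y$ over $S(\Gamma,W)$. By Terracini's lemma, $\dim S(\Gamma,W)=\dim\Gamma+z+1-\theta$. So (\ref{BZ}), 2) gives
$$n+f+\dim\Gamma+1\le k+1+\dim\Gamma+z+1-\theta,$$
that is,
\begin{equation}\label{Upper}
\theta\le r-f.
\end{equation}

For the lower bound we join $p$ to $p'$ by a chain of spaces $\Lambda_y$. Let $Z^0\subset Z$ be a dense open set over which $E\to Z$ is smooth with connected fibers. The variety
$$\{(x,y,y'):\ x\in Z^0,\ y,y'\in F_x\}$$
is irreducible of dimension $z+2d$. Let $C$ be the closure of its image in $Y\times Y$. It contains the diagonal.

Let $w-\lambda$ be the dimension of $\widehat\Lambda_y\cap\widehat\Lambda_{y'}$ at a general point of $C$. By semicontinuity, this intersection has dimension at least $w-\lambda$ at every point of $C$. At a general point both spaces lie in one tangent space of $W$, so $\lambda\le r$. The general fiber of the above variety over $C$ has dimension at most $w-1-\lambda$. Hence
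$$\dim C\ge z+2d-(w-1-\lambda)=k+d+\lambda.$$

Let $i$ be the least integer with $2d+i(d+\lambda)\ge k$. Since $k-2d=r-d>0$, we have $i\ge1$ and $(i-1)\lambda\le k-2d-1=r-f$. Thus $i\lambda\le2r-f$. Applying Lemma (\ref{Chain}) $i$ times to $F_p$ gives a closed subset of $Y=\PP^k$ of dimension at least $k-d$, and this set must meet $F_{p'}$. So there are points $y_0\in F_p,\ y_1,\dots,\ y_i\in F_{p'}$ with $(y_{j-1},y_j)\in C$ for all $j$.

Let $q\in II$ be the form with kernel $T_p\Gamma$. It induces a map $A_{y_0}\to(T/A_{y_0})^*$ with kernel $A_{y_0}\cap T_p\Gamma$. Hence $\dim(\widehat\Gamma\cap\widehat\Lambda_{y_0})\ge w-r$. Intersecting successively with $\widehat\Lambda_{y_1},\dots,\widehat\Lambda_{y_i}$ lowers the dimension by at most $\lambda$ each time. Since $\Lambda_{y_i}\subset\TT_{p'}$, we get
$$\theta\ge w-r-i\lambda\ge w-3r+f.$$
With (\ref{Upper}) this gives $w\le4r-2f$. Therefore
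$$n=w+r+f-1\le5r-f-1=5k+4-6f.$$\qed

Let $\gamma$ be the dimension of a general fiber of the Gauss map of $W$. The cone over $\TT_p$ with vertex $Y$ is a proper linear subspace of $\PP^N$ of dimension $n+r$. It is tangent to $X$ along a variety of dimension $f+\gamma$. So (\ref{BZ}), 2) gives
\begin{equation}\label{Gauss}
\gamma\le r-f.
\end{equation}

\begin{theorem}\label{Three}
If $\psi$ is not onto, then $3f\le\max\{k+2,\ 3k+3-n\}$.
\end{theorem}
\proof Assume that $3f>k+2$. Then $f\ge2$ and $r\le2d$, and we must prove that $n\le3r$.

Put $F=F_p$. The spaces $A_y$ are the fibers of the relative tangent bundle $\sA=T_{E/Y}|_F$. Since $N_{F/E}=T\otimes\sO_F$, we have an exact sequence
$$0\to\sA\to T\otimes\sO_F\to N_{F/Y}\to0.$$
The bundle $N_{F/Y}$ is ample, because $Y=\PP^k$. So it has no trivial quotient on any curve. In other words:
\begin{equation}\label{Star}
\mbox{each hyperplane of $T$ contains $A_y$ for only finitely many $y\in F$.}
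\end{equation}

Fix a nonzero $q\in II$ with kernel $K$, and put $T'=T/K$. For $y$ in a dense open set $F^0\subset F$, the image $A'_y$ of $A_y$ in $T'$ has constant dimension $a$ and codimension $b$. Since $A'_y$ is isotropic, $a\le b$. The space $K_y=K\cap A_y$ has codimension $r-b$ in $K$. Hence $b\le r$, and
$$\dim K_y=w-1-a\ge w-1-r.$$

Consider the pairs consisting of a point $y\in F^0$ and a hyperplane of $T'$ containing $A'_y$. They form a variety of dimension $d+b-1$. By (\ref{Star}), it maps with finite fibers to the $(a+b-1)$-dimensional space of all hyperplanes of $T'$. So $d\le a\le b$. If $a=b$, all the hyperplanes that occur are tangent to the quadric $q=0$, so the map is not dominant and $d<a$. In either case $b>d$, and therefore $r-b<d$.

The irreducible variety $\{(y,u):y\in F^0,\ u\in K_y\}$ thus has dimension greater than $\dim K$. So every nonempty fiber of its projection to $K$ is infinite. That is, every $u\in K_y$ lies in $A_{y'}$ for infinitely many $y'$. These spaces span $T$ by (\ref{Star}), and $u$ is orthogonal to each of them for every form in $II$. Hence $K_y$ lies in the common kernel of $II$. By (\ref{SFF}) and (\ref{Gauss}),
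$$w-1-r\le\gamma\le r-f,$$
and so $n=w+r+f-1\le3r$.\qed

\section{The extremal linear cases}\label{ExtSec}

We keep the assumptions made at the beginning of \S\ref{LinSec}.

\begin{theorem}\label{Extremal}
Assume that $k\ge2$ and that $\psi$ is not onto. Then $2f\le k$, unless $k=3$ and $X$ is a fivefold or a sixfold given by equations {\rm(\ref{PfEq})}.
\end{theorem}
\proof By (\ref{TwoThirds}) we may assume that $2f=k+1$, so $r=f\ge2$. By (\ref{Fano}), $Z\cong W$ is a quadric hypersurface, and so $c=r+1$. The quadric is smooth by (\ref{Gauss}). It has dimension $w+r-1$ and contains linear spaces of dimension $w-1$, so $w\le r+1$. Also $w\ge f=r$.

If $w=r$, put $\sE'=\sE$. If $w=r+1$, then $\sE^*$ is a maximal isotropic subbundle of $\sO_Y^{2w}$. In that case $\sE\cong\sN_Y$ and $c_w(\sE)=s_{r+1}(\sE)=0$, and we let $\sE'$ be the quotient of $\sE$ by a nowhere vanishing section. In both cases $\sE'$ is spanned of rank $r$ and has the same Chern classes as $\sE$. Since $2r=k+1$, Proposition (\ref{Roots}) gives $k=3$ or $k=5$.

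\medskip
{\em The case $k=5$.} Here $r=3$, $c=4$, $n\in\{8,9\}$ and $e_4=0$. By Barth's theorem, $c_j(\sN)=v_jh^j$ for $j\le2$. Write $c_3(\sN)=v_3h^3+\epsilon$. Both $\epsilon$ and $c_4(\sN)$ vanish on $Y$. Restricting (\ref{Self}) to $Y$ gives $\deg X=v(1)$, and then (\ref{Self}) gives $c_4(\sN)=-\epsilon h$. Consequently, writing $c_j=c_j(\sN)$,
\begin{eqnarray*}
s_4(\sN)&=&c_1^4-3c_1^2c_2+c_2^2+2c_1c_3-c_4\\
&=&e_4h^4+2v_1\epsilon h-c_4\ =\ -(2v_1+1)\,c_4.
\end{eqnarray*}
Both $s_4(\sN)$ and $c_4$ are effective, so $c_4=0$ and $\epsilon h=0$. As $n>6$, the hard Lefschetz theorem gives $\epsilon=0$. This contradicts (\ref{NotScalar}).

\medskip
{\em The case $k=3$.} Here $W$ is $Q^4$ or $Q^3$, and the $\Lambda_y$ are planes or lines respectively. Identify $W$ with $G(2,U)$, $U={\mathbb C}^4$, or with the Lagrangian Grassmannian, in such a way that $\Lambda_y=\{p\in W:g(y)\wedge p=0\}$ for a morphism $g:Y\to\PP^3$. This morphism is not constant, so it is finite and is given by forms of some degree $\delta\ge1$. Let $0\to\sS\to U\otimes\sO_W\to\sQ\to0$ be the universal sequence. Then $E$ is the zero scheme in $Y\times W$ of the section $g$ of $\sO(\delta)\boxtimes\sQ$.

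Blow up the cone over $W$ along its vertex $Y$. This gives a $\PP^4$-bundle $\tau:P\to W$ containing $\oX$. Its exceptional divisor $Y\times W$ has class $L-\tau^*\sH$ and cuts $\oX$ in $E$. So there are exact sequences
$$0\to\sJ_{\oX/P}((j-1)L)\otimes\tau^*\sH\to\sJ_{\oX/P}(jL)\to\sJ_{E/Y\times W}(jL)\to0.$$
By the Koszul complex, $R^1\tau_*$ of the last term vanishes for all $j$. Its direct image is $0$ for $j<\delta$ and $\sQ^*$ for $j=\delta$. For $j<0$, both $\tau_*$ and $R^1\tau_*$ of the middle term vanish, the latter being $\tau_*\sO_\oX(jL)=0$. By induction on $j$, we conclude that $\tau_*\sJ_{\oX/P}(\delta L)\cong\sQ^*$.

Thus $g$ extends to a section of $\tau^*\sQ(\delta L)$ that vanishes on $\oX$. Its zero scheme meets each fiber of $\tau$ in a complete intersection surface of degree $\delta^2$, since its intersection with $Y\times W$ has one-dimensional fibers. So this scheme is Cohen--Macaulay, and all its components dominate $W$. The general fiber of $\oX$ also has degree $\delta^2$, so the scheme equals $\oX$.

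Finally, $H^1(W,\sS(i))=0$ for all $i$. Hence the section lifts to a $U$-valued form $G(x,p)$ of degree $\delta$ with $G(x,0)=g(x)$, and $X$ is given by (\ref{PfEq}).\qed

\begin{corollary}\label{Optimal}
We have $z\ge\min\{N-k-1,\ n-1\}$ if $n\ge5k-7$. We have $z\ge\min\{N-k-1,\ n-2\}$ if $n\ge5k-13$ or $k\le5$.
\end{corollary}
\proof Suppose that $\psi$ is not onto. By (\ref{Five}), $f\ge2$ forces $n\le5k-8$, and $f\ge3$ forces $n\le5k-14$. By (\ref{TwoThirds}) and (\ref{Extremal}), $f\ge3$ also forces $k\ge6$.\qed

Example (\ref{Scroll}) shows that the first bound is attained for every $n$ and $k$.

\begin{corollary}\label{Geography}
The following hold, whether or not $\psi$ is onto.
\begin{enumerate}
\item If $2k>n$, then $z\ge\max\{k,\ 4n/3-k-1\}$.
\item If $z<2n/3$, then either $\psi$ is onto and $2k\le n$, or $(n,k)=(2,1)$, or $X$ is a fivefold given by {\rm(\ref{PfEq})}.
\item If $z=k$, then $Y$ is a divisor, or $X$ is a hypersurface in $\PP^{2k+1}$, or $X$ is a fivefold given by {\rm(\ref{PfEq})}, or $(n,k)=(7,5)$.
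\end{enumerate}
\end{corollary}
\proof 1) By (\ref{Onto}) and (\ref{Three}), $3f\le3k+3-n$. Combine this with (\ref{Equality}).

2) We have $3f>n$ and $f\le n-k$. If $\psi$ is onto and $2k>n$, adding $3f\le3n-3k$ to (\ref{Onto}) gives $3f\le n$, which is false. If $\psi$ is not onto, then (\ref{TwoThirds}) gives $(n,k)=(2,1)$, $(5,3)$ or $(8,5)$, with $2f=k+1$. Now apply (\ref{Extremal}).

3) We go through the list in (\ref{Equality}). If $n=2k$ and $k\ge2$, then $f=k$, so $\psi$ is onto by (\ref{Fano}) and $c=r=1$. If $(n,k)$ is $(5,3)$, $(8,5)$ or $(9,5)$, then $z<2n/3$ and $2k>n$, so 2) applies.\qed

Together with Examples (\ref{CI}) and (\ref{Pfaff}), part 2) determines all triples $(n,k,z)$ with $z<2n/3$ that occur for a linear $Y$. Part 3) shows that the cases $n=8,9$ of Example (\ref{Sporadic}) have no linear analogue.

\begin{remark}\label{Open}
The two questions left open in the introduction lead to bundles of small rank. Take $z+1$ general sections of $\sE$. They span $\sE$, with kernel a bundle of rank $r=k+1-f$ on $\PP^k$. If this bundle splits and $k\ge2$, then $m+1\le h^0(\sE)\le z+1$, and $\psi$ is onto. So an example with $z<\min\{N-k-1,n-2\}$ would give a nonsplit bundle of rank at most $k-2$ on $\PP^k$, with $k\ge6$. Similarly, if $(n,k,z)=(7,5,5)$, then $\sE$ is a spanned rank two bundle on $\PP^5$ with $s_4\ne0$ and $s_5=0$, and such a bundle cannot split. As far as we know, no bundles of either kind have been constructed over ${\mathbb C}$.
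\end{remark}

\end{document}
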